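\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\I{\mathcal{I}}
\def\F{\mathcal{F}}
\def\bA{\mathbf{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Sharp Uncertainty Inequalities for Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a quantum state $\rho$ on $L^2(\R^d)$, let
\[
\E(\rho)=\sum_jc_jh(\mu_j^\rho)+\tfrac12\tr(Q\Sigma_\rho)-\alpha S(\rho),
\]
where the $h(\mu_j^\rho)$ are the outcome entropies of arbitrary Gaussian measurements, $\Sigma_\rho$ is the covariance matrix, $S$ is the von Neumann entropy, and the coefficients are nonnegative. By expanding about a minimizer, we show that Gaussian states suffice to compute the infimum of $\E$. This gives the optimal entropic uncertainty relation at every value of $S$. It also proves the entropic conjectures of Kechrimparis and Weigert, and Holevo's hypothesis of Gaussian maximizers for measurements of any number of modes. A parallel expansion gives the best constant in the Kato--Seiler--Simon inequality for every admissible Schatten class.
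\end{abstract}

\maketitle

\section{Introduction}

The entropic uncertainty principle of Beckner \cite{Beckner} and Bia{\l}ynicki-Birula and Mycielski \cite{BBM} says that, in any state on $L^2(\R^d)$, the distributions of the position $X$ and the momentum $P=-i\nabla$ satisfy
\begin{equation}\label{eq:beckner}
h(X)+h(P)\geq d\log(\pi e).
\end{equation}
Here $h(\mu)=-\int\mu\log\mu$, and $h(\mu)=-\infty$ if $\mu$ has no density. Equality holds for real Gaussian wave functions.

Write $R=(X_1,\dots,X_d,P_1,\dots,P_d)$, so that
\[
[R_k,R_l]=iJ_{kl},\qquad J=\begin{pmatrix}0&I_d\\-I_d&0\end{pmatrix},
\]
and let $W(\xi)=e^{i\xi\cdot R}$. Throughout, a \emph{state} is a positive operator $\rho$ of trace one with finite energy $\sum_k\Tr\rho R_k^2$. It has a mean $m_\rho\in\R^{2d}$, a symmetrized covariance matrix $\Sigma_\rho$, and a finite entropy $S(\rho)=-\Tr\rho\log\rho$. The possible covariance matrices form the closed convex set
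\[
\A=\{C\text{ real symmetric}:C\geq\tfrac i2J\}=\{C>0:J^TC^{-1}J\leq4C\}.
\]
A state is \emph{Gaussian} if $\Tr\rho W(\xi)=\exp(i\xi\cdot m_\rho-\frac12\xi^T\Sigma_\rho\xi)$. Every $C\in\A$ is the covariance of a Gaussian state. If $\pm i\nu_1,\dots,\pm i\nu_d$ are the eigenvalues of $JC$, with $\nu_k\geq\frac12$, then $\det C=\prod_k\nu_k^2$ and this state has entropy $\sum_k\gamma(\nu_k)$, where
\[
\gamma(\nu)=(\nu+\tfrac12)\log(\nu+\tfrac12)-(\nu-\tfrac12)\log(\nu-\tfrac12).
\]
See \cite[Chapter 12]{HolevoBook} for these facts.

Inequality \eqref{eq:beckner} does not improve when the state is mixed. Frank and Lieb \cite{FL} found one that does.

\begin{theorem}[Frank--Lieb]\label{thm:FL}
Every state satisfies $h(X)+h(P)\geq S(\rho)+d\log2\pi$.
\end{theorem}

This is asymptotically sharp as $S(\rho)\to\infty$, but for pure states it is weaker than \eqref{eq:beckner}. The two results leave open the best lower bound at any given positive entropy.

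Twisted convolution behaves similarly. Its best constant is that of ordinary convolution, and is approached only when a change of scale makes the symplectic form negligible. O'Neill \cite{ONeill} treated the form as an additional variable and showed, by a second-order expansion, that the deficit controls its square. In Theorem \ref{thm:FL}, equality is approached by Gaussian states of covariance $\nu I$ as $\nu\to\infty$, and the normalized operators $R/\sqrt\nu$ have commutator matrix $J/\nu$. One therefore expects a deficit of order $\nu^{-2}$. We determine the least possible deficit exactly, as a case of a theorem about all Gaussian measurements.

A \emph{Gaussian measurement} is given by a real $n\times2d$ matrix $B$ and a real symmetric $n\times n$ matrix $N$ with
\begin{equation}\label{eq:admissible}
N\geq\tfrac i2BJB^T.
\end{equation}
It is the positive operator-valued measure $\Pi$ on $\R^n$ determined by
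\begin{equation}\label{eq:povm}
\int e^{i\eta\cdot y}\,\Pi(dy)=W(B^T\eta)\,e^{-\eta^TN\eta/2};
\end{equation}
see \cite{Holevo21}. We assume $BB^T+N>0$. The outcome law $\mu^\rho=\Tr\rho\,\Pi(\cdot)$ has mean $Bm_\rho$ and covariance $B\Sigma_\rho B^T+N$. If $N=0$, it is the joint law of the commuting observables $BR$. If $B=I$ and $N=\frac12I$, it is the Husimi distribution.

Fix finitely many Gaussian measurements $(B_j,N_j)$, numbers $c_j>0$ and $\alpha\geq0$, and a real symmetric $2d\times2d$ matrix $Q\geq0$. Define
\begin{equation}\label{eq:E}
\E(\rho):=\sum_jc_jh(\mu_j^\rho)+\tfrac12\tr(Q\Sigma_\rho)-\alpha S(\rho).
\end{equation}
The following operations preserve $\E$.
\begin{itemize}
\item $\rho\mapsto W(Jv)\rho W(Jv)^*$ for $v\in\R^{2d}$. This adds $v$ to $m_\rho$ and translates $\mu_j^\rho$ by $B_jv$. (Displacement)
\item A linear symplectic change of the variables $R$, applied to the state, the $B_j$ and $Q$ together. (Symplectic Action)
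\end{itemize}

Our main result reduces the minimization of $\E$ to a finite-dimensional problem.

\begin{theorem}\label{thm:main}
For every $d\geq1$, all data as above and every state $\rho$,
\[
\E(\rho)\geq\inf\{\E(\rho'):\rho'\text{ is a Gaussian state}\}.
\]
\end{theorem}

For the following data the infimum is explicit.

\begin{corollary}\label{cor:uncertainty}
Suppose that $B_jB_j^T=I$ and $B_jJB_j^T=0$ for all $j$, and that $\sum_jc_jB_j^TB_j=I_{2d}$. Given a state $\rho$, define $\nu\geq\frac12$ by $S(\rho)=d\gamma(\nu)$. Then $\sum_jc_jh(B_jR)\geq d\log(2\pi e\nu)$. In particular,
\begin{equation}\label{eq:mixed}
h(X)+h(P)\geq d\log(2\pi e\nu)\geq S(\rho)+d\log2\pi+\frac d{24\nu^2}.
\end{equation}
For each $\nu$, the Gaussian state of covariance $\nu I$ attains the bound $d\log(2\pi e\nu)$.
\end{corollary}

For $d=1$, $k\geq3$ and $\theta_j=2\pi j/k$, the corollary gives
\begin{equation}\label{eq:polygon}
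\frac2k\sum_{j=1}^kh(X\cos\theta_j+P\sin\theta_j)\geq\log(\pi e).
\end{equation}
By the symplectic action, the case $k=3$ is equivalent to $h(X)+h(P)+h(X+P)\geq\frac32\log(2\pi e/\sqrt3)$. These inequalities were conjectured by Kechrimparis and Weigert \cite{KW14,KW18}.

A second consequence concerns the information that a Gaussian measurement can transmit.

\begin{corollary}\label{cor:capacity}
Let $(B,N)$ be a Gaussian measurement. Let $\pi$ be a probability measure on states whose average $\bar\rho$ is a state with covariance $\Sigma$. Then
\begin{equation}\label{eq:capacity}
h(\mu^{\bar\rho})-\int h(\mu^\rho)\,d\pi(\rho)\leq\max_{C\in\A,\ C\leq\Sigma}\ \frac12\log\frac{\det(B\Sigma B^T+N)}{\det(BCB^T+N)}.
\end{equation}
Equality holds when $\pi$ is obtained from a Gaussian state with a maximizing covariance $C$ by a Gaussian displacement of covariance $\Sigma-C$.
\end{corollary}

The left side of \eqref{eq:capacity} is the mutual information between input and outcome. Its supremum under an energy constraint is the classical capacity of the measurement. Corollary \ref{cor:capacity} is thus the hypothesis of Gaussian maximizers formulated by Holevo \cite{Holevo21}. It was known for gauge-covariant measurements \cite{Holevo20}, under a threshold condition on the energy (see \cite{Holevo21}), and for one mode \cite{HF}.

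Several other cases of Theorem \ref{thm:main} were known. For the Husimi distribution alone and $Q=0$, it is due to Lieb \cite{LiebWehrl} when $\alpha=0$ and to De Palma \cite{DePalma} when $\alpha>0$. Berta, Sutter and Walter \cite{BSW} and De Palma and Trevisan \cite{DT} extended Theorem \ref{thm:FL} to Brascamp--Lieb data. Their inequalities satisfy a scaling condition and have the commutative best constant, so they do not give the remainder in \eqref{eq:mixed}.

The analytic counterpart of Theorem \ref{thm:FL} is the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon},
\begin{equation}\label{eq:KSS}
\|f(X)g(P)\|_{\mathcal S_s}\leq(2\pi)^{-d/s}\|f\|_s\|g\|_s,\qquad 2\leq s<\infty,
\end{equation}
where $\mathcal S_s$ is the Schatten class. The counterpart of \eqref{eq:beckner} is the sharp Hausdorff--Young inequality \cite{Beckner}, which is equivalent to the best bound for the operator norm of $f(X)g(P)$. We find the best constant for all the norms in between.

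\begin{theorem}\label{thm:KSS}
Let $2<s<t<\infty$, and let $\beta>0$ be the unique solution of $2\tanh(t\beta/2)=s\tanh\beta$. For all $f,g\in L^s(\R^d)$,
\[
\|f(X)g(P)\|_{\mathcal S_t}\leq\bA_{s,t}^d\|f\|_s\|g\|_s,\qquad
\bA_{s,t}=\Big(\frac{s\sinh\beta}{2\pi}\Big)^{1/s}\Big(2\sinh\frac{t\beta}2\Big)^{-1/t}.
\]
Equality holds for $f(x)=g(x)=e^{-(\sinh\beta)|x|^2/2}$.
\end{theorem}

The limits $t\to s$ and $t\to\infty$ recover \eqref{eq:KSS} and Beckner's theorem. Sharp Hausdorff--Young inequalities were recently proved for the Weyl transform by Qiu and Xiong \cite{QX} and for classes of Lie groups by Wu and Yang \cite{WY}. Those concern different operators, and their constants are powers of Beckner's. To our knowledge, Theorems \ref{thm:main} and \ref{thm:KSS} are new outside the cases listed above. We do not classify all cases of equality.

The proofs resemble that of \cite{ONeill} in outline: use the symmetries to remove the first-order terms, expand to second order, and isolate the contribution of noncommutativity, which has a sign. The difference is that we expand about an unknown optimizer and deduce that it is Gaussian. Testing such an optimizer with coordinate functions is a device used by Frank and Lieb \cite{FLHeis}, and regularizing by Gaussian weights comes from Lieb \cite{LiebGauss}. The use of Fisher information goes back to Stam \cite{Stam}; see \cite{Petz} for its quantum versions. Comparing thermal correlation functions through a common spectral measure is familiar from \cite{DLS}.

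We write $\Tr$ for traces of operators, $\tr$ for traces of finite matrices, and $D(\cdot\|\cdot)$ for both classical and quantum relative entropy. Inner products are linear in the second variable. The letter $\kappa$ denotes a positive constant whose value may vary.

\section{Reduction to the Regular Case}

Call the data \emph{regular} if $\alpha>0$, $Q>0$, and there is an $\epsilon>0$ such that every pair $(B_j,N_j-\epsilon I)$ satisfies \eqref{eq:admissible}. In that case each $\mu_j^\rho$ is the convolution of a probability measure of finite variance with the Gaussian of covariance $\epsilon I$.

\begin{proposition}\label{prop:regular}
For regular data, $\E$ attains its infimum at a Gaussian state.
\end{proposition}

We will use the Gibbs variational principle for the harmonic oscillator:
\begin{equation}\label{eq:gibbs}
S(\rho)\leq\tfrac b2\tr\Sigma_\rho-d\log(2\sinh\tfrac b2),\qquad b>0.
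\end{equation}

\begin{proof}[Proof that Proposition \ref{prop:regular} implies Theorem \ref{thm:main}]
Let $\E_\epsilon$ be the functional with data $N_j+\epsilon I$, $Q+\epsilon I$ and $\alpha+\epsilon$. These data are regular. Convolution does not decrease entropy, and $S(\rho)\leq\frac12\tr\Sigma_\rho$ by \eqref{eq:gibbs}. Hence $\E_\epsilon\geq\E$, and the proposition gives
\[
\E_\epsilon(\rho)\geq\inf_{\text{Gaussian}}\E_\epsilon\geq\inf_{\text{Gaussian}}\E.
\]
As $\epsilon\to0$, the outcome laws converge weakly, together with their second moments. Relative entropy with respect to a fixed Gaussian is weakly lower semicontinuous, so $h$ is upper semicontinuous along this family. Thus $\limsup_{\epsilon\to0}\E_\epsilon(\rho)\leq\E(\rho)$.
\end{proof}

Until Proposition \ref{prop:regular} is proved, the data are regular. Dividing by $\alpha$, we take $\alpha=1$. Each outcome density $\mu=\mu_j^\rho$ is smooth and positive, with integrable derivatives, and is bounded by a constant independent of $\rho$. The function $V=-\log\mu$ satisfies
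\begin{equation}\label{eq:V}
-\kappa\leq V(y)\leq\kappa(1+|y|^2),\qquad\nabla^2V\leq\epsilon^{-1}I.
\end{equation}
Indeed, the quadratic bound is Jensen's inequality for the convolution, and $\log\mu+|y|^2/2\epsilon$ is convex. The Fisher information matrix $\I(\mu)=\int\nabla V\,\nabla V^T\,d\mu$ is at most that of the Gaussian factor, so it is finite.

\begin{lemma}\label{lem:minimizer}
The functional $\E$ has a minimizer $\rho$ with $m_\rho=0$ and trivial kernel. Writing $\mu_j=\mu_j^\rho$, every state $\rho'$ satisfies
\begin{equation}\label{eq:key}
D(\rho'\|\rho)\geq\sum_jc_jD(\mu_j^{\rho'}\|\mu_j)+\tfrac12m_{\rho'}^TQm_{\rho'},
\end{equation}
with equality when $\rho'$ is a displacement of $\rho$.
\end{lemma}

\begin{proof}
Let $\E^0(\rho)=\E(\rho)+\frac12m_\rho^TQm_\rho$. This is \eqref{eq:E} with the covariance replaced by the matrix of second moments. Take a minimizing sequence for $\E$ and displace its terms to have mean zero. The outcome entropies are bounded below, so \eqref{eq:gibbs} with small $b$ shows that the infimum is finite and the energies are bounded.

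The states of energy at most a given number form a compact set in trace norm, on which $S$ is continuous \cite[Chapter 11]{HolevoBook}. Pass to a subsequence with limit $\rho$. The second moment term is lower semicontinuous. The outcome densities converge in $L^1$ and are bounded by some $\kappa$, so Fatou's lemma for $\mu\log(\kappa/\mu)\geq0$ shows that their entropies are lower semicontinuous too. Hence $\E^0(\rho)\leq\inf\E$. It follows that $m_\rho=0$ and that $\rho$ minimizes both $\E$ and $\E^0$.

Let $V_j=-\log\mu_j$. On $\mathcal D=\{\psi\in L^2:R_k\psi\in L^2\text{ for all }k\}$ consider the quadratic form
\[
\psi\mapsto\tfrac12\sum_{k,l}Q_{kl}\langle R_k\psi,R_l\psi\rangle+\sum_jc_j\int V_j(y)\,\langle\psi,\Pi_j(dy)\psi\rangle.
\]
By \eqref{eq:V}, after adding a multiple of $\|\psi\|^2$ it is comparable to the form of the harmonic oscillator. It is therefore closed and defines a self-adjoint operator $H$. By the min-max principle, $Z=\Tr e^{-H}$ is finite and $\rho_0=e^{-H}/Z$ has finite energy. Since $h(\mu_j^{\rho'})=\int V_j\,d\mu_j^{\rho'}-D(\mu_j^{\rho'}\|\mu_j)$, every state $\rho'$ satisfies
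\begin{equation}\label{eq:identity}
\E^0(\rho')=D(\rho'\|\rho_0)-\sum_jc_jD(\mu_j^{\rho'}\|\mu_j)-\log Z,
\end{equation}
with all terms finite. The inequality $\E^0(\rho)\leq\E^0(\rho_0)$ now gives $D(\rho\|\rho_0)\leq0$, so $\rho=\rho_0$. By \eqref{eq:identity}, the difference between the two sides of \eqref{eq:key} is $\E(\rho')-\E(\rho)$.
\end{proof}

\section{The Second-Order Terms}

Fix the minimizer $\rho$ of Lemma \ref{lem:minimizer} and write $\Sigma=\Sigma_\rho$. We will expand \eqref{eq:key} along two families of perturbations that move the mean.

Let $(e_a)_{a\geq1}\subset\mathcal D$ be an orthonormal eigenbasis of $\rho$, with eigenvalues $p_a>0$. Put
\[
R_{ab}=\langle e_a,Re_b\rangle\in\C^{2d},\qquad x_{ab}=\tfrac12|\log(p_a/p_b)|,
\]
so that $|p_a-p_b|=(p_a+p_b)\tanh x_{ab}$. For a function $\phi\geq0$ on $[0,\infty)$, define the $2d\times2d$ matrix
\[
[\phi]=\sum_{a,b}\frac{p_a+p_b}2\,\phi(x_{ab})\re(R_{ab}R_{ab}^*).
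\]
Since $m_\rho=0$, we have $\Sigma=[1]$. Three more matrices of this kind will appear:
\begin{equation}\label{eq:matrices}
K=\Big[\frac{\tanh x}x\Big],\qquad F=J^T[4\tanh^2x]J,\qquad M=J^T[4x\tanh x]J.
\end{equation}
The first two are finite, and $K>0$ because $\Sigma>0$. Finiteness of $M$ is part of Lemma \ref{lem:displace}. For $C>0$, let
\[
\Theta(C)=Q+\sum_jc_jB_j^T(B_jCB_j^T+N_j)^{-1}B_j.
\]

\begin{lemma}\label{lem:tilt}
$\Theta(\Sigma)\leq K^{-1}$.
\end{lemma}

\begin{proof}
Let $Y$ be a Hermitian matrix in the basis $(e_a)$, with trace zero and finitely many nonzero entries. Then $\pm Y\leq\kappa\rho$, so $\rho'=\rho+\tau Y$ is a state for small $\tau$. Its mean is $\tau m$, where $m=\sum_{a,b}Y_{ba}R_{ab}$. The finite-dimensional Taylor expansion of relative entropy is
\[
D(\rho'\|\rho)=\frac{\tau^2}2\sum_{a,b}\frac{|Y_{ab}|^2}{\Lambda_{ab}}+O(\tau^3),\qquad
\Lambda_{ab}=\frac{p_a-p_b}{\log p_a-\log p_b}=\frac{p_a+p_b}2\,\frac{\tanh x_{ab}}{x_{ab}},
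\]
with $\Lambda_{ab}=p_a$ when $p_a=p_b$.

Next, $\mu_j^{\rho'}=(1+\tau u_j)\mu_j$, where $u_j$ is bounded, $\int u_j\,d\mu_j=0$ and $\int yu_j\,d\mu_j=B_jm$. Thus $D(\mu_j^{\rho'}\|\mu_j)=\frac{\tau^2}2\int u_j^2\,d\mu_j+O(\tau^3)$. Projecting $u_j$ onto the linear functions in $L^2(\mu_j)$ gives
\[
\int u_j^2\,d\mu_j\geq(B_jm)^T(B_j\Sigma B_j^T+N_j)^{-1}B_jm.
\]
Therefore \eqref{eq:key} implies
\begin{equation}\label{eq:tilt}
m^T\Theta(\Sigma)m\leq\sum_{a,b}|Y_{ab}|^2/\Lambda_{ab}.
\end{equation}

Given $\xi\in\R^{2d}$, take $Y_{ab}=\Lambda_{ab}(\xi\cdot R_{ab}-r_n\delta_{ab})$ for $a,b\leq n$ and $Y_{ab}=0$ otherwise, with $r_n$ chosen so that $\Tr Y=0$. Since $m_\rho=0$, we have $r_n\to0$. As $n\to\infty$, the vector $m$ tends to $K\xi$ and the right side of \eqref{eq:tilt} tends to $\xi^TK\xi$. Hence $K\Theta(\Sigma)K\leq K$.
\end{proof}

Along displacements \eqref{eq:key} is an equality, which yields a bound in the opposite direction.

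\begin{lemma}\label{lem:displace}
$M\leq Q+\sum_jc_jB_j^T\I(\mu_j)B_j$.
\end{lemma}

\begin{proof}
Fix $v\in\R^{2d}$. Let $U=W(\tau Jv)$, $\rho_+=U\rho U^*$ and $\rho_-=U^*\rho U$. Adding the equalities \eqref{eq:key} for $\rho_+$ and $\rho_-$ gives
\begin{multline*}
\sum_{a,b}|U_{ab}|^2(p_a-p_b)\log\frac{p_a}{p_b}\\
=\tau^2v^TQv+\sum_jc_j\int\big(V_j(y+\tau B_jv)+V_j(y-\tau B_jv)-2V_j(y)\big)\,d\mu_j(y).
\end{multline*}
Divide by $\tau^2$ and let $\tau\to0$. The terms on the left are nonnegative, and $U_{ab}/\tau\to iJv\cdot R_{ab}$ for $a\neq b$. By Fatou's lemma, the lower limit of the left side is at least $v^TMv$.

On the right, the difference quotients are bounded above by \eqref{eq:V}. With $z=B_jv$, the upper limit of the $j$th integral is therefore at most
\[
\int\partial_z^2V_j\,d\mu_j=\int\Big(\frac{(\partial_z\mu_j)^2}{\mu_j}-\partial_z^2\mu_j\Big)dy=z^T\I(\mu_j)z.\qedhere
\]
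\end{proof}

The next lemma contains the quantum Cram\'er--Rao inequality and a form of Stam's inequality. It does not use minimality.

\begin{lemma}\label{lem:stam}
The matrix $F$ is invertible and $F^{-1}\leq\Sigma$. If $F^{-1}=\Sigma$, then $\rho$ is Gaussian. Moreover, for every $j$,
\[
\I(\mu_j)\leq(B_jF^{-1}B_j^T+N_j)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\K$ be the real Hilbert space of Hermitian matrices $(Y_{ab})$ with finite norm $\|Y\|^2=\sum_{a,b}\frac{p_a+p_b}2|Y_{ab}|^2$. For $Y\in\K$ the matrix $Y\rho^{1/2}$ is Hilbert--Schmidt, so $Y\circ\rho:=\frac12(Y\rho+\rho Y)$ is of trace class. For bounded self-adjoint $A$, we have $\langle Y,A\rangle=\Tr((Y\circ\rho)A)$ and $\|A\|^2=\Tr\rho A^2$.

The components of $R$ belong to $\K$ and have Gram matrix $\Sigma$. Define $L\in\K^{2d}$ by
\[
L_{ab}=2i\,\frac{p_b-p_a}{p_a+p_b}\,J^TR_{ab},\qquad\text{so that}\qquad L\circ\rho=i[J^TR,\rho].
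\]
Its Gram matrix is $F$. The commutation relations, which hold as forms on $\mathcal D$, give $\langle L_k,R_l\rangle=\delta_{kl}$. Hence $F$ is invertible, and $R-F^{-1}L$ has Gram matrix $\Sigma-F^{-1}$. This proves $F^{-1}\leq\Sigma$.

Let $\chi(\xi)=\Tr\rho W(\xi)$. From $\nabla W=\frac i2(RW+WR)$ and $[R,W(\xi)]=J^T\xi\,W(\xi)$, we obtain
\begin{equation}\label{eq:char}
\Tr((R\circ\rho)W(\xi))=-i\nabla\chi(\xi),\qquad\Tr((L\circ\rho)W(\xi))=i\xi\chi(\xi).
\end{equation}
If $F^{-1}=\Sigma$, then $R=\Sigma L$ in $\K^{2d}$. By \eqref{eq:char}, $\nabla\chi=-\Sigma\xi\chi$, so $\chi(\xi)=e^{-\xi^T\Sigma\xi/2}$.

For the last claim, drop the index $j$. For bounded real $u$, the Kadison--Schwarz inequality gives $(\int u\,d\Pi)^2\leq\int u^2\,d\Pi$. Thus $u\mapsto\int u\,d\Pi$ extends to a contraction from real $L^2(\mu)$ to $\K$. Let $\mathbb E:\K\to L^2(\mu)$ be its adjoint. By \eqref{eq:povm},
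\[
\int e^{i\eta\cdot y}\,\mathbb EY\,d\mu=\Tr((Y\circ\rho)W(B^T\eta))\,e^{-\eta^TN\eta/2}.
\]
Write $\hat\mu(\eta)=\chi(B^T\eta)e^{-\eta^TN\eta/2}$ for the characteristic function of $\mu$. By \eqref{eq:char}, the right side above is $iB^T\eta\hat\mu$ for $Y=L$, and $-i\nabla\hat\mu-iN\eta\hat\mu$ for $Y=BR$. Uniqueness of Fourier transforms gives
\[
\mathbb EL=B^T\nabla V,\qquad\mathbb E(BR)=y-N\nabla V.
\]

Put $C=BF^{-1}B^T+N$ and $C'=B\Sigma B^T+N$. The vector $B(R-F^{-1}L)$ has Gram matrix $C'-C$, and its image under $\mathbb E$ is $y-C\nabla V$. Since $\int y\nabla V^Td\mu=I$, the image has Gram matrix $C'-2C+C\I(\mu)C$. As $\mathbb E$ is a contraction, $C\I(\mu)C\leq C$.
\end{proof}

\section{Comparison Lemma}

Lemma \ref{lem:tilt} involves $\Sigma$ and $K$, while Lemmas \ref{lem:displace} and \ref{lem:stam} involve $F$ and $M$. The two pairs are related by a matrix form of Chebyshev's inequality for similarly ordered functions.

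\begin{lemma}[Comparison Lemma]\label{lem:compare}
Let $(A_k)$ be a countable family of positive semidefinite $n\times n$ matrices, let $x_k\geq0$, and write $\langle\phi\rangle=\sum_k\phi(x_k)A_k$. Let $\phi,w\geq0$ be nondecreasing $C^1$ functions on $[0,\infty)$, with $w>0$ on $(0,\infty)$. Suppose that $\langle1\rangle$, $\langle\phi\rangle$, $\langle w\rangle$ and $\langle\phi w\rangle$ are finite, and that $\langle1\rangle$ and $\langle w\rangle$ are invertible. Then
\[
\tr\big(\langle1\rangle^{-1}\langle\phi\rangle\big)\leq\tr\big(\langle w\rangle^{-1}\langle\phi w\rangle\big).
\]
\end{lemma}

\begin{proof}
Both sides are linear in $\phi$ and agree on constants. Since $\phi=\phi(0)+\int_0^\infty\phi'(r)\mathbf 1_{(r,\infty)}\,dr$, it is enough to treat $\phi=\mathbf 1_{(r,\infty)}$ with $r>0$.

For $A,A'\geq0$ with invertible sum, let
\[
\Psi(A,A')=\tr\big((A+A')^{-1}A\big)=n-\tr\big((A+A')^{-1}A'\big).
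\]
The first formula shows that $\Psi$ is nonincreasing in $A'$, and the second that it is nondecreasing in $A$. It is also homogeneous of degree zero. Since $\langle\phi w\rangle\geq w(r)\langle\phi\rangle$ and $\langle(1-\phi)w\rangle\leq w(r)\langle1-\phi\rangle$,
\[
\Psi\big(\langle\phi w\rangle,\langle(1-\phi)w\rangle\big)\geq\Psi\big(\langle\phi w\rangle,w(r)\langle1-\phi\rangle\big)\geq\Psi\big(\langle\phi\rangle,\langle1-\phi\rangle\big).\qedhere
\]
\end{proof}

\section{Assembling the Estimates}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Apply Lemma \ref{lem:compare} to the terms of the series defining $K$, with $\phi=x\coth x$ and $w=4x\tanh x$. By \eqref{eq:matrices},
\[
\langle1\rangle=K,\qquad\langle\phi\rangle=\Sigma,\qquad\langle w\rangle=JFJ^T,\qquad\langle\phi w\rangle=JMJ^T.
\]
Lemmas \ref{lem:displace} and \ref{lem:stam} give $M\leq\Theta(F^{-1})$. Together with Lemma \ref{lem:tilt}, this yields
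\begin{equation}\label{eq:chain}
\tr(\Theta(\Sigma)\Sigma)\leq\tr(K^{-1}\Sigma)\leq\tr(F^{-1}M)\leq\tr(\Theta(F^{-1})F^{-1}).
\end{equation}
On the other hand,
\[
\tr(\Theta(C)C)=\tr(QC)+\sum_jc_j\tr\big(I-(B_jCB_j^T+N_j)^{-1}N_j\big),
\]
and each term of the sum is nondecreasing in $C$. Since $F^{-1}\leq\Sigma$, inequality \eqref{eq:chain} forces $\tr Q(\Sigma-F^{-1})\leq0$. As $Q>0$, we get $F^{-1}=\Sigma$. By Lemma \ref{lem:stam}, $\rho$ is Gaussian.
\end{proof}

This proves Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:uncertainty}]
The derivative of $\gamma$ with respect to $\log\nu$ is $\nu\gamma'(\nu)=x\coth x$, where $\nu=\frac12\coth x$. This decreases in $\nu$, so $\gamma$ is a concave function of $\log\nu$. For the given $\nu$, put $\alpha=1/(\nu\gamma'(\nu))$, with $\alpha=0$ if $\nu=\frac12$. Then $\nu'\mapsto\log\nu'-\alpha\gamma(\nu')$ attains its minimum over $[\frac12,\infty)$ at $\nu$.

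Consider $\E$ with this $\alpha$, with $Q=0$ and with $N_j=0$. For $C>0$, concavity of the logarithm gives $\log\det(B_jCB_j^T)\geq\tr(B_j(\log C)B_j^T)$. Hence a Gaussian state $\rho'$ of covariance $C$ satisfies
\[
\E(\rho')\geq\tfrac12\log\det(2\pi eC)-\alpha S(\rho')=\sum_k\big(\log(2\pi e\nu_k)-\alpha\gamma(\nu_k)\big)\geq d\log(2\pi e\nu)-\alpha d\gamma(\nu),
\]
with equality when $C=\nu I$. By Theorem \ref{thm:main}, the last bound holds for $\E(\rho)$ as well. Adding $\alpha S(\rho)=\alpha d\gamma(\nu)$ proves the first assertion. The second inequality in \eqref{eq:mixed} follows from
\[
\log(e\nu)-\gamma(\nu)=-\int_0^{1/2}\log\Big(1-\frac{r^2}{\nu^2}\Big)dr\geq\frac1{24\nu^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:capacity}]
Let $h_0(C)=\frac12\log\det(2\pi e(BCB^T+N))$. For $\Sigma'\in\A$, define
\[
h_*(\Sigma')=\min\{h_0(C):C\in\A,\ C\leq\Sigma'\}.
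\]
This function is nonincreasing, and it is lower semicontinuous by compactness.

We first show that $h_*$ is convex. The matrix geometric mean $C_0\#C_1$ is monotone, commutes with inversion and invertible congruences, is at most $\frac12(C_0+C_1)$, and has determinant $(\det C_0\det C_1)^{1/2}$. For surjective $T$ it satisfies $T(C_0\#C_1)T^T\leq(TC_0T^T)\#(TC_1T^T)$. See \cite[Chapter 4]{Bhatia}. The description of $\A$ by $J^TC^{-1}J\leq4C$ shows that $\A$ is closed under $\#$. Taking $T=(B\ \ N^{1/2})$ and the matrices $C_0\oplus I$ and $C_1\oplus I$ gives $h_0(C_0\#C_1)\leq\frac12(h_0(C_0)+h_0(C_1))$. Thus $h_*$ is midpoint convex, and by lower semicontinuity it is convex.

For $\epsilon>0$, the point $\Sigma_\epsilon=\Sigma+\epsilon I$ is interior to $\A$. Let $-Q/2$ be a subgradient of $h_*$ there. Monotonicity gives $Q\geq0$, and every $C\in\A$ satisfies
\[
h_0(C)+\tfrac12\tr(QC)\geq h_*(C)+\tfrac12\tr(QC)\geq h_*(\Sigma_\epsilon)+\tfrac12\tr(Q\Sigma_\epsilon).
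\]
Theorem \ref{thm:main} with $\alpha=0$ then gives
\[
h(\mu^\rho)\geq h_*(\Sigma_\epsilon)+\tfrac12\tr Q(\Sigma_\epsilon-\Sigma_\rho)
\]
for every state. Integrate, use $\int\Sigma_\rho\,d\pi\leq\Sigma$, and let $\epsilon\to0$. This gives $\int h(\mu^\rho)\,d\pi\geq h_*(\Sigma)$. Finally, $h(\mu^{\bar\rho})\leq h_0(\Sigma)$, since Gaussians maximize entropy at fixed covariance. Both bounds are equalities for the stated ensemble.
\end{proof}

\section{The Schatten Class Inequality}

We now carry out the same steps for Theorem \ref{thm:KSS}. Let
\[
\Phi(x)=\frac{2\tanh(tx/2)}{\tanh x}.
\]
For $x>0$ its logarithmic derivative is $t/\sinh(tx)-2/\sinh(2x)<0$. So $\Phi$ decreases from $t$ to $2$, and $\Phi(\beta)=s$ has exactly one positive solution. Let $\F$ be the unitary Fourier transform. The operator $f(X)g(P)$ has the same singular values as $f\F^{-1}g$.

\begin{lemma}\label{lem:gaussians}
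Theorem \ref{thm:KSS} holds when $f$ and $g$ are products of centered real Gaussians in the separate coordinates, and equality holds for the stated pair.
\end{lemma}

\begin{proof}
All the norms factor, so let $d=1$. After a unitary dilation, we may write $f(x)=e^{-(\tanh r)x^2/2}$ and $g(\xi)=e^{-(\sinh r\cosh r)\xi^2/2}$ for some $r>0$. Mehler's formula gives $f(X)g(P)^2f(X)=e^{-r(X^2+P^2)}$, so the singular values are $e^{-r(k+1/2)}$, $k\geq0$. The ratio of the norms is therefore $(s\sinh r/2\pi)^{1/s}(2\sinh(tr/2))^{-1/t}$. Its derivative has the sign of $\Phi(r)-s$, so it is largest at $r=\beta$.
\end{proof}

Fix $\epsilon>0$ and let $G(x)=e^{-\epsilon|x|^2/2}$. Define
\[
A_\epsilon=\sup\{\|(Gf)\F^{-1}(Gg)\|_{\mathcal S_t}:f,g\geq0,\ \|f\|_s\leq1,\ \|g\|_s\leq1\}.
\]
Transposing the kernel shows that this problem is symmetric in $f$ and $g$.

\begin{lemma}\label{lem:maximizer}
The supremum is attained by smooth, strictly positive $f,g$ with Gaussian decay. The operator $T=(Gf)\F^{-1}(Gg)$ satisfies $T\psi_k=\lambda_k\varphi_k$ for orthonormal bases $(\psi_k)$, $(\varphi_k)$ and numbers $\lambda_k>0$. With $p_k=(\lambda_k/A_\epsilon)^t$,
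\begin{equation}\label{eq:EL}
f^s=\sum_kp_k|\varphi_k|^2,\qquad g^s=\sum_kp_k|\psi_k|^2.
\end{equation}
Both probability densities have finite Fisher information.
\end{lemma}

\begin{proof}
The kernel has the form $f(x)k(x,\xi)g(\xi)$ with $k\in L^r(\R^{2d})$, where $\frac1r=\frac12-\frac1s$. For any such $k$, the $\mathcal S_t$ norm is at most the Hilbert--Schmidt norm, which is at most $\|k\|_r$. If $k$ is a finite sum of products, the singular values depend continuously on two Gram matrices. Their entries are weakly continuous linear functionals of $f^2$ and $g^2$ in $L^{s/2}$. By approximation in $L^r$, the quantity being maximized is weakly continuous in $(f^2,g^2)$ on the unit balls. So a maximizer exists.

Put $a=Gf$ and $Y=A_\epsilon^{-t}|T^*|^{t-2}$. Let $\tilde T$ be obtained by replacing $g$ with a competitor $\tilde g$. H\"older's inequality for Schatten norms gives
\[
1\geq\Tr(Y\tilde T\tilde T^*)=\int\tilde g^2G^2w,\qquad w(\xi):=(2\pi)^{-d}\|Y^{1/2}(ae^{i\xi\cdot x})\|_2^2,
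\]
with equality for $\tilde g=g$. The equality case of the scalar H\"older inequality then gives $g^{s-2}=G^2w$ almost everywhere.

Since $e^{\kappa|x|}a\in L^2$ for every $\kappa$, the function $w$ is bounded and real analytic, and $|\nabla w|\leq\kappa\sqrt w$ for some $\kappa$. It is not identically zero. Hence $g$ has Gaussian decay and is positive almost everywhere. By symmetry, so is $f$. Thus $T$ and $T^*$ are injective, which gives the two bases. Then $Y$ is injective, so $w>0$ everywhere, and $g$ is smooth and positive. The formula $g^s=(G^2w)^{s/(s-2)}$ and the bound on $\nabla w$ show that $|\nabla g^s|^2/g^s$ is integrable.

Finally, $\lambda_k\psi_k=Gg\,\F(a\varphi_k)$ and $w=\sum_kp_k\lambda_k^{-2}|\F(a\varphi_k)|^2$. These give the second identity in \eqref{eq:EL}. The claims about $f$ follow by symmetry.
\end{proof}

Fix this maximizer and one coordinate, say the first. Write $\partial=\partial/\partial\xi_1$ and
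\[
u=\int x_1^2f^s,\qquad v=\int\xi_1^2g^s,\qquad\sigma=-\frac{\partial g^s}{g^s},\qquad\I=\int\sigma^2g^s.
\]
Since $\int\xi_1\sigma g^s=1$, the Cauchy--Schwarz inequality gives $v\I\geq1$, with equality only if $\sigma=\xi_1/v$. Let $X_{jk}=\langle\varphi_j,x_1\varphi_k\rangle$ and $\delta_{jk}=\log(\lambda_j/\lambda_k)$. For even $\phi\geq0$, put
\[
\{\phi\}=\sum_{j,k}\frac{p_j+p_k}2\,\phi(\delta_{jk})|X_{jk}|^2.
\]
By \eqref{eq:EL}, $\{1\}=u$.

\begin{lemma}\label{lem:tilt2}
$\{\Phi\}/\{1\}\leq(s^{-1}+\epsilon u)^{-1}$.
\end{lemma}

\begin{proof}
Translating the left multiplier does not change singular values, so the weight $G$ in the definition of $A_\epsilon$ may be centered anywhere. Centering it at $(z,0,\dots,0)$ gives, for all real $\tau$ and $z$,
\[
\|e^{\tau x_1}T\|_{\mathcal S_t}\leq A_\epsilon e^{\epsilon z^2/2}\Big(\int e^{s(\tau-\epsilon z)x_1}f^s\Big)^{1/s}.
\]
For $\tau=0$ the right side is minimal at $z=0$, so $\int x_1f^s=0$. The choice $z=\tau su/(1+\epsilon su)$ now gives
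\begin{equation}\label{eq:upper}
\log\frac{\|e^{\tau x_1}T\|_{\mathcal S_t}}{A_\epsilon}\leq\frac{\tau^2}2\,\frac u{s^{-1}+\epsilon u}+O(\tau^3).
\end{equation}

For a lower bound, let $H_\tau=T^*e^{2\tau x_1}T$, a smooth function of $\tau$ with values in the trace class. In the basis $(\psi_k)$, we have $H_0=\operatorname{diag}(\lambda_k^2)$, and the derivative at $0$ has entries $2\lambda_j\lambda_kX_{jk}$. Let $E$ be the projection onto the first $n$ basis vectors. By the pinching inequality,
\[
\Tr H_\tau^{t/2}\geq\Tr(EH_\tau E)^{t/2}+\Tr(E^\perp H_\tau E^\perp)^{t/2}.
\]
Expand the first term by the finite-dimensional Taylor formula. Bound the second from below by the tangent of the convex function $H\mapsto\Tr H^{t/2}$. After division by $A_\epsilon^t$, this gives
\[
\frac{\Tr H_\tau^{t/2}}{A_\epsilon^t}\geq1+\frac t2\int(e^{2\tau x_1}-1)f^s+t\tau^2\sum_{j,k\leq n}\frac{p_j\lambda_k^2-p_k\lambda_j^2}{\lambda_j^2-\lambda_k^2}|X_{jk}|^2+O(\tau^3).
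\]
The quotient, understood as a limit when $\lambda_j=\lambda_k$, equals $\frac{p_j+p_k}4(\Phi(\delta_{jk})-2)$. The integral equals $2\tau^2u+O(\tau^3)$. Compare with \eqref{eq:upper}, let $\tau\to0$, and then let $n\to\infty$. The result is $2u+\{\Phi-2\}\leq u/(s^{-1}+\epsilon u)$.
\end{proof}

\begin{lemma}\label{lem:displace2}
We have $0<\{\sinh^2\}<\infty$ and
\[
(s^{-1}+\epsilon v)\{\Phi\sinh^2\}-\{\sinh^2\}=\frac\epsilon s(v\I-1).
\]
\end{lemma}

\begin{proof}
Let $\ell=\partial\log(Gg)=-\sigma/s-\epsilon\xi_1$. Then
\begin{equation}\label{eq:ell}
\int\ell^2g^s=\frac{\I}{s^2}+\frac{2\epsilon}s+\epsilon^2v,\qquad\int\ell\,\partial g^s=\frac{\I}s+\epsilon.
\end{equation}
Differentiating $\lambda_k\psi_k=Gg\,\F(Gf\varphi_k)$ gives
\[
\partial\psi_k=\ell\psi_k-i\lambda_k^{-1}T^*(x_1\varphi_k).
\]
Both terms on the right are in $L^2$ by \eqref{eq:EL}. The matrix $\ell_{jk}=\langle\psi_j,\ell\psi_k\rangle$ is Hermitian, the matrix $D_{jk}=\langle\psi_j,\partial\psi_k\rangle$ is anti-Hermitian, and $D_{jk}=\ell_{jk}-ie^{\delta_{jk}}X_{jk}$. Separating Hermitian and anti-Hermitian parts gives
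\[
\ell_{jk}=i\sinh(\delta_{jk})X_{jk},\qquad D_{jk}=-i\cosh(\delta_{jk})X_{jk}.
\]
By Parseval's identity, $\int\ell^2g^s=\{\sinh^2\}$. It follows that $\sum_kp_k\|\partial\psi_k\|_2^2=\{1+\sinh^2\}$ is finite. We may therefore differentiate \eqref{eq:EL} term by term, and
\[
\int\ell\,\partial g^s=2\re\sum_{j,k}p_k\overline{\ell_{jk}}D_{jk}=\sum_{j,k}(p_j-p_k)\sinh(\delta_{jk})\cosh(\delta_{jk})|X_{jk}|^2=\{\Phi\sinh^2\}.
\]
The last step uses $p_j-p_k=(p_j+p_k)\tanh(t\delta_{jk}/2)$. Substituting \eqref{eq:ell} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KSS}]
Apply Lemma \ref{lem:compare} with $n=1$, the points $|\delta_{jk}|$, and the functions $\phi=t-\Phi$ and $w=\sinh^2$. With Lemmas \ref{lem:tilt2} and \ref{lem:displace2}, it gives
\[
\frac1{s^{-1}+\epsilon v}\leq\frac{\{\Phi\sinh^2\}}{\{\sinh^2\}}\leq\frac{\{\Phi\}}{\{1\}}\leq\frac1{s^{-1}+\epsilon u}.
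\]
Hence $u\leq v$. Exchanging $f$ and $g$ gives $v\leq u$, so equality holds throughout. By Lemma \ref{lem:displace2}, $v\I=1$, and so $\sigma=\xi_1/v$.

The same argument applies to every coordinate and to $f$. Thus $Gf$ and $Gg$ are products of centered Gaussians, and Lemma \ref{lem:gaussians} gives
\[
A_\epsilon\leq\bA_{s,t}^d\|Gf\|_s\|Gg\|_s\leq\bA_{s,t}^d.
\]

Now let $f,g\in L^s$ be arbitrary functions of compact support. Their phases contribute unitary factors on the left and right, so
\[
\|f(X)g(P)\|_{\mathcal S_t}\leq\bA_{s,t}^d\|f/G\|_s\|g/G\|_s.
\]
Let $\epsilon\to0$, and remove the support condition by density and \eqref{eq:KSS}. Sharpness was shown in Lemma \ref{lem:gaussians}.
\end{proof}

\end{document}
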